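\documentclass[12pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\tO}{\widetilde O}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbf p}
\newcommand{\n}{\mathbf n}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dip}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\vol}{\mathrm{vol}}

\title{Deterministic quantum triangle finding\\ with fewer than $n^{5/4}$ queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum query algorithm is deterministic, or exact, if it is correct with probability one. For an $n$-vertex graph promised to contain at most one triangle, the best known deterministic algorithm is that of Li and Li, with $O(n^{9/7})$ queries. They asked whether the bounded-error bound $O(n^{5/4})$ can be reached with certainty.

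We give a deterministic algorithm with $\tO(n^{5/4-1/5768})$ queries under the same promise. For the triangle sum problem modulo $M\le n^{1/3}$ we obtain $\tO(n^{5/4}M^{1/6}+n^{11/9}M^{1/3})$ queries. This is polynomially below $n^{9/7}$ for $M\le n^{4/21-\varepsilon}$, and it also improves the dependence on $M$ of the known bounded-error algorithm. Both results extend to graphs with several triangles. The main tool is a general theorem: if the vectors of a dual adversary solution can be prepared exactly, then the error of the resulting algorithm can be cancelled by a branch that guesses the solution.
\end{abstract}

\section{Introduction}
Randomized algorithms often precede deterministic ones of comparable cost, as happened for primality~\cite{AKS} and for undirected connectivity~\cite{Rei}. The quantum version of this question asks whether a bounded-error algorithm can be replaced by one that is always correct within a fixed number of queries. Some promise on the input is usually needed, since computing even the OR of $N$ bits with certainty takes $N$ queries~\cite{BBCMW}.

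Positive answers are known for search with a known number of solutions~\cite{BHMT}, and for element distinctness and triangle sum with a unique solution~\cite{MSS,LLed,LL}. In these examples symmetry makes the success probability a known number, which amplitude amplification then raises to one. The fastest triangle algorithms lack this symmetry: their success probability depends on the whole graph. We show how to derandomize them nevertheless.

\subsection{Triangle finding and triangle sum}
Grover search finds a triangle with $O(n^{3/2})$ queries to the adjacency matrix. Quantum walks lowered the exponent to $13/10$~\cite{MSS}, and learning graphs lowered it to $35/27$~\cite{Bel} and $9/7$~\cite{LMS}. Nested walks also reach $9/7$~\cite{JKM13}. Le Gall~\cite{LG} obtained $\tO(n^{5/4})$, where $\tO$ hides powers of $\log n$, and Carette, Lauri\`ere and Magniez~\cite{CLM} removed the logarithms. Building on a faster algorithm for graph collision~\cite{GC}, Cornelissen, Gilani, Le Gall, Patro and Zhou~\cite{CGLPZ} recently proved the bound $\tO(n^{5/4-1/7328})$. The best lower bound is $\Omega(n^{13/12})$~\cite{CGZ}.

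The triangle sum problem asks for a triangle whose edge weights have a given sum modulo $M$. The exponent $9/7$ applies to it, and is optimal for large $M$ when no promise is made~\cite{BR}. For weights at most $M\le n^{1/3}$, Goyal~\cite{Goy} finds a triangle of a given weight with $O(n^{5/4}M^{1/4})$ queries.

All the bounds above are for bounded error. Li and Li~\cite{LL} made the nested walk of~\cite{JKM13} deterministic when there is at most one target triangle. Their $O(n^{9/7})$ is the best deterministic bound we know of for either problem. They asked whether the $O(n^{5/4})$ algorithm can be derandomized under a promise, and whether $k>1$ triangles can be handled.

\subsection{Our contribution}
We answer the first question with an exponent below $5/4$, and we give two answers to the second.

\textbf{Formal statement of the problem.} Each pair of distinct vertices carries a symbol $G_{ij}\in\mathbb Z_M\cup\{\bot\}$, where $\bot$ means that there is no edge. A query XORs the code of $G_{ij}$ into a register. Operations that do not depend on $G$ are free.

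\begin{definition}
Given $d\in\mathbb Z_M$, a \emph{target} is a triangle whose three edges have total weight $d$. The triangle sum problem is to output a target or report that there is none. Triangle finding is the case $M=1$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\delta=1/5768$. On graphs with at most one triangle, triangle finding has a deterministic quantum algorithm with $\tO(n^{5/4-\delta})$ queries.
\end{theorem}

\begin{theorem}\label{thm:sum}
Let $M\le n^{1/3}$. On inputs with at most one target, the triangle sum problem has a deterministic quantum algorithm with $\tO(n^{5/4}M^{1/6}+n^{11/9}M^{1/3})$ queries.
\end{theorem}

\begin{theorem}\label{thm:many}
Let $\tO(T)$ be the bound of Theorem~\ref{thm:main} or~\ref{thm:sum}, and let $k\ge1$ be given.
\begin{enumerate}
\item If there are at most $k$ targets, the corresponding problem is solved with certainty using $\tO(kT)$ queries.
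\item If there are either no targets or exactly $k$, the two cases are distinguished with certainty using $\tO(T)$ queries, however large $k$ is.
\end{enumerate}
\end{theorem}

The exponent in Theorem~\ref{thm:main} is also slightly smaller than the bounded-error exponent stated in~\cite{CGLPZ}. Those authors mention further improvements recorded separately, so we claim no bounded-error record for $M=1$. Theorem~\ref{thm:sum} is polynomially better than Goyal's bound for $n^{\varepsilon}\le M\le n^{1/3-\varepsilon}$. For $M\ge n^{4/21}$ we do not improve on~\cite{LL}.

Two ideas are new.
\begin{enumerate}
\item \emph{Cancelling an unknown error.} The error of an algorithm built from a dual adversary solution is a combination of matrix elements of the solution's vectors. If these vectors can be prepared exactly, a high power of the error can be subtracted by a branch that merely guesses the target.
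\item \emph{Preparing vectors that are small only on average.} Le Gall's analysis bounds an average over the whole graph, which we cannot afford to read. We certify it within each sample by cyclically exchanging the sampled vertices. For one subroutine that cannot be made exact, we store its actual quantum output in place of its ideal output.
\end{enumerate}

The other ingredients come from earlier work. The passage from adversary vectors to a circuit is that of Belovs, Jeffery and Yolcu~\cite{BY,BJY}. Exact corrections to approximate computations were used for composed functions by Chiruvella et al.~\cite{CKMPS}, following Pednekar and Podder; their correction reads entire input blocks. The sample that rules out pairs is Le Gall's~\cite{LG}. From~\cite{CGLPZ} we take the split into low and high marked degree, the strategy for high degree, and Lemma~\ref{lem:sparse}. Our treatment of low degree follows the outline of~\cite{GC,CGLPZ}: preprocess, estimate degrees, apply a threshold. We prove these parts in full, because we need control over the vectors and not only over their norms.

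\subsection{Paper organization}
Section~\ref{sec:pre} collects the tools. Section~\ref{sec:alg} describes the three layers of the algorithm and derives the theorems from one proposition per layer. Section~\ref{sec:details} proves the propositions, starting with the innermost layer. Section~\ref{sec:disc} lists open problems.

\section{Preliminaries}\label{sec:pre}
We allow a dummy query position on which all inputs agree. This costs a factor of two, and lets circuits run in superposition at the cost of the most expensive one. We assume that $n$ is large. Sizes are rounded up, which affects only constant factors.

\subsection{Preparable vectors and amplitudes}
A vector $\phi(G)$ in a fixed space $\mathcal H$ is \emph{$(q,C)$-preparable} if some $q$-query circuit outputs a state in a fixed space $\mathcal H\oplus\mathcal G$ whose $\mathcal H$-component is exactly $\phi(G)/\sqrt C$. This is required only for inputs on which $\phi$ is defined. If $\phi$ depends on a target $t$, the circuit may depend on $t$.

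We use three facts freely. The number $C$ can be increased. A direct sum of $(q,C_j)$-preparable vectors is $(q,\sum_jC_j)$-preparable. Finally, a contraction that depends on $s$ entries of $G$ can be applied with $2s$ further queries, by reading the entries, applying it, and erasing them.

An \emph{amplitude of cost $q$} is a function $\langle0|\mathcal C_G|0\rangle$, where $\mathcal C$ is a $q$-query circuit. A product of amplitudes is an amplitude, and the costs add. A linear combination whose coefficients have absolute sum at most one is an amplitude of the largest cost involved~\cite{CW}. A matrix element of a circuit between $(q,1)$-preparable vectors is an amplitude, with $2q$ additional queries.

\begin{lemma}\label{lem:orbit}
Let $\mu$ be a distribution on labels $\lambda$ that is invariant under a finite group. Suppose that on each orbit all the vectors $\phi_\lambda(G)$ are determined by the entries at a fixed set of $q$ positions, and that the mean of $\|\phi_\lambda(G)\|^2$ over the orbit is at most $C$ for every $G$. Then $\bigoplus_\lambda\sqrt{\mu(\lambda)}\,\phi_\lambda(G)$ is $(2q,C)$-preparable.
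\end{lemma}
\begin{proof}
The part belonging to an orbit $\mathcal O$ is determined by $q$ entries and has squared norm at most $\mu(\mathcal O)C$. It is therefore $(2q,\mu(\mathcal O)C)$-preparable. Take the direct sum over the orbits.
\end{proof}

\subsection{Dual adversary solutions}
The vectors $\p,\n$ below have one component for each input position $i$. If $\p$ belongs to the input $G$ and $\n$ to the input $G'$, put
\[
\dip\p\n=\sum_{i:\,G_i\ne G'_i}\ip{\p_i}{\n_i}.
\]

\begin{lemma}\label{lem:history}
Suppose a $q$-query circuit maps a unit vector $\phi(G)$ to $\phi'(G)$ for every $G$. There are vectors with $\|\p(G)\|=1$, $\|\n(G)\|=2q$ and
\[
\dip{\p(G)}{\n(G')}=\ip{\phi(G)}{\phi(G')}-\ip{\phi'(G)}{\phi'(G')}.
\]
If $\phi$ is $(q',1)$-preparable, they are $(q+q',1)$- and $(q+q',4q^2)$-preparable, respectively.
\end{lemma}
\begin{proof}
Let $\alpha_j,\alpha_j'$ be the states just before and after the $j$th query, split according to the queried position. Take $\p=(2q)^{-1/2}\bigoplus_j(\alpha_j\oplus\alpha'_j)$ and $\n=(2q)^{1/2}\bigoplus_j(\alpha_j\oplus-\alpha'_j)$. Positions with $G_i=G'_i$ contribute zero to $\ip\p\n$, and the sum over $j$ telescopes. Each summand is prepared by stopping the circuit early.
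\end{proof}

A \emph{scheme} assigns a vector $\n(G')$ to every input without a target. It also assigns a vector $\p(G,t)$ to certain pairs in which $t$ is a target of $G$; these pairs are \emph{served}. We require $\dip\p\n=1$ and $\|\p\|^2=\tO(1)$. The \emph{cost} on $G'$ is $\|\n(G')\|^2$. A scheme may be restricted to the inputs that share some known data.

A \emph{loader} for a function $D$ is defined in the same way, except that it serves inputs, $\n$ is defined on all inputs, and $\dip\p\n=[D(G)\ne D(G')]$. By Lemma~\ref{lem:history}, $s$ entries can be loaded at cost $4s^2$. A \emph{test} for a bit $f$ is a loader that serves the inputs with $f=1$, has $\|\p\|^2=O(1)$, and has $\n=0$ when $f=1$.

The following rules are standard in learning graphs~\cite{Bel,CLM}. We nest them only to bounded depth, so $\|\p\|^2$ remains $\tO(1)$.
\begin{description}
\item[Or.] The direct sum of several schemes serves every pair served by one of them. The costs add.
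\item[Random choice.] Choose a scheme $\omega$ from a distribution $\mu$. The pairs served with probability $\pi\ge1/2$ are then served by a single scheme whose cost is the expected cost. Take $\n=\bigoplus\sqrt{\mu(\omega)}\,\n^\omega$ and $\p=\pi^{-1}\bigoplus\sqrt{\mu(\omega)}\,\p^\omega$, with $\p^\omega=0$ if $\omega$ does not serve the pair.
\item[Load.] A loader for $D$ may be followed by a scheme that depends on the value of $D$, and the costs add. Tensor the vectors of that scheme with $\ket D$ and take the direct sum with the loader's vectors.
\item[Query.] Suppose $G_{uw}$ and $G_{vw}$ are known. An input with target $uvw$ and an input without targets must then differ at $uv$. The unit vector at position $uv$, used as both $\p$ and $\n$, is a scheme of cost one.
\end{description}

\subsection{Walks and sparse strings}
\begin{lemma}\label{lem:walk}
Let $D_u$, $u\in K$, be functions, let $D_R=(D_u)_{u\in R}$, and let $1\le r\le|K|/2+1$. Suppose we have loaders of cost $L_u$ for each $D_u$, and loaders of cost $L_R$ for each $D_R$ with $|R|=r-1$. Suppose that for each $r$-set $R'$ we have a scheme of cost $S_{R'}$ that depends on the value of $D_{R'}$. Then there is a scheme of cost at most
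\[
\E_RL_R+\sum_uL_u+\frac{|K|}r\,\E_{R'}S_{R'}.
\]
It serves $(G,t)$ whenever there is a $u$ such that, for at least half of the $(r-1)$-sets $R\not\ni u$, the loaders of $R$ and $u$ and the scheme of $R\cup\{u\}$ all serve it.
\end{lemma}
\begin{proof}
Let $\nu=\binom{|K|}{r-1}$. The family $\mathcal R$ of these sets $R$ has size at least $\nu/4$. Put
\begin{align*}
\n&=\nu^{-1/2}\Big(\bigoplus_R\n^R\ \oplus\bigoplus_{R,\,u'\notin R}\ket{D_R}\n^{u'}\ \oplus\bigoplus_{R'}\ket{D_{R'}}\n^{R'}\Big),\\
\p&=\frac{\nu^{1/2}}{|\mathcal R|}\bigoplus_{R\in\mathcal R}\Big(\p^R\oplus\ket{D_R}\p^u\oplus\ket{D_{R\cup\{u\}}}\p^{R\cup\{u\}}\Big),
\end{align*}
where each part of $\p$ lies in the matching summand of $\n$. Let $e_R$ indicate that $D_R$ agrees on the two inputs. Then $\dip\p\n$ is the mean over $\mathcal R$ of $(1-e_R)+(e_R-e_{R\cup\{u\}})+e_{R\cup\{u\}}=1$. The cost follows from $\binom{|K|}r\le\nu|K|/r$.
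\end{proof}

\begin{lemma}[{\cite[Lemma 2.9]{CGLPZ}}]\label{lem:sparse}
Let $f_1,\dots,f_r$, $r\le n$, have tests of costs $\beta_i$. Put $F=\sum_if_i$ and $\beta^0=\sum_{i:f_i=0}\beta_i$. For every $\lambda>0$, the string $(f_i)$ has a loader of cost $O((1+F)(\beta^0+\lambda))$ that serves all inputs with $\beta^0\le\lambda$.
\end{lemma}
\begin{proof}
Let $j=1+f_1+\dots+f_{i-1}$. Use the following vectors, tensored with $\ket{f_1,\dots,f_{i-1}}$, and take the direct sum over $i$:
\[
\begin{array}{c|cc}
&\p&\n\\\hline
f_i=1&j^{-1/2}\p^i\oplus0&0\oplus\lambda^{1/2}\p^i\\
f_i=0&0\oplus\lambda^{-1/2}\n^i&j^{1/2}\n^i\oplus0.
\end{array}
\]
Only the first index at which two strings differ contributes, and it contributes one. We have $\|\p\|^2=O(\log(2r)+\beta^0/\lambda)$, and the bound on $\|\n\|^2$ is immediate.
\end{proof}

\section{The deterministic quantum algorithm}\label{sec:alg}
Take three copies $U,V,W$ of the vertex set. Keep the entry between copies of $i$ and $j$ if $i<j$ and the part of $i$ precedes the part of $j$. Set all other entries to $\bot$. This preserves the number of targets. From now on the input is tripartite, and a target is a triple $t=(u,v,w)\in U\times V\times W$.

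\subsection{Outline and query complexity}
\textbf{Layer 1} turns a preparable dual adversary solution into a deterministic algorithm. Its proof uses only that there are $n^3$ candidate targets, each checkable with $O(1)$ queries.

\begin{proposition}\label{prop:exact}
Let $\p(G,t)$ be defined for every target $t$ of every input $G$, let $\n(G')$ be defined for every input without a target, and suppose $\dip\p\n=1$ always. Suppose $\p$ is $(q,C_+)$-preparable and $\n$ is $(q,C_-)$-preparable. Put $Q=q+\sqrt{C_+C_-}$. The existence of a target can be decided with certainty using
\begin{itemize}
\item $O(Q\log n)$ queries, if the number of targets is $0$ or exactly $k$;
\item $O(kQ\log n)$ queries, if the number of targets is at most $k$.
\end{itemize}
\end{proposition}

\textbf{Layer 2} builds these vectors. It draws a random label $\omega$ and walks over sets $A\subseteq U$ and $B\subseteq V$ of sizes $a,b\le n/2$, storing a \emph{record}. There are two versions.
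\begin{itemize}
\item In the \emph{plain} version, $\omega$ is a uniform tuple $Z\in W^\kappa$. The record consists of the entries between $A\cup B$ and $Z$.
\item In the \emph{extended} version, used only for $M=1$, the label also contains a uniform tuple $X\in W^x$, a set $Y\subseteq V$ of size $y\le x$, and possibly other data. The tuples $Z$ and $X$ are independent of each other and of the rest. The record also contains the entries between $Y$ and $X$, and a graph $\Gamma\subseteq A\times Y$ produced by a quantum subroutine. This graph always contains every pair that has no common neighbor in $X$.
\end{itemize}

Fix $w\in W$, and let $z$ be the string of entries between $w$ and $A\cup B$, or $A\cup B\cup Y$ in the extended version. A vertex is \emph{marked} if it is adjacent to $w$, and an edge is marked if both its ends are. A pair $(u,v)\in A\times B$ is \emph{open} if both vertices are marked and no common neighbor $c\in Z$ has $G_{uc}+G_{vc}=G_{uw}+G_{vw}$. Let $m$ count the open pairs, and let $m_\Gamma$ count the marked edges of $\Gamma$. In the plain version $m_\Gamma=0$.

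A \emph{local scheme} is a scheme for the inputs that agree with the entries in the record. Its vectors must be determined by $\omega,A,B,w$, the record, $z$ and, for $\p$, the target.

In the plain version let $q_U=q_V=\kappa$ and $q_0=aq_U+bq_V$. In the extended version add $\tO(\sqrt{xy})$ to $q_U$, and let $q_0=xy+aq_U+bq_V$.

\begin{proposition}\label{prop:outer}
Suppose we have local schemes of cost at most $c_0+c_1m+c_2m_\Gamma$. For each target $t=(u,v,w)$, label $\omega$, and sets $A\ni u$, $B\ni v$, let $\theta\in[0,4]$ be a weight determined by $q_\theta$ entries of $G$, at positions that depend only on $t,\omega,A,B$. Suppose that whenever $\theta>0$ and $(u,v)$ is open, the local scheme of $w$ serves $(G,t)$ for every possible record. Then there are vectors with
\[
\dip{\p(G,t)}{\n(G')}=\E\,\theta
\]
for all $G'$ without a target, where the mean is over $\omega$ and uniform $A\ni u$, $B\ni v$. The vector $\p$ is $(O(q_0+q_\theta),\tO(1))$-preparable, and $\n$ is $(O(q_0),O(N))$-preparable, where
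\begin{equation}\label{eq:N}
N=q_0^2+nq_U^2+\frac{n^2q_V^2}a+n^2+\frac{n^3}{ab}\Big(c_0+c_1\frac{abM}\kappa+c_2\frac{ay}x\Big).
\end{equation}
The term with $c_2$ is absent in the plain version.
\end{proposition}

\textbf{Layer 3} supplies the local schemes. For $M=1$, let $H\subseteq A\times B$ consist of the pairs with no common neighbor in $Z$. The open pairs are then exactly the marked edges of $H$. Let $\ell(i)$ be the number of marked $H$-neighbors of $i$. We use the parameters
\begin{gather*}
T=n^{5/4-\delta},\qquad y=n^{1/2+2\delta},\qquad x=n^{1/2+74\delta},\\
a_1=n^{3/4-75\delta},\qquad s_1=n^{1/2-76\delta},\qquad \tau=a_1/y,\\
a_2=n^{3/4-39\delta},\qquad b_2=n^{3/4-3\delta},\qquad s_2=n^{1/2-22\delta}.
\end{gather*}
They satisfy
\begin{equation}\label{eq:rel}
T^2=\frac{n^3}y,\quad a_1x=a_2\sqrt{xy}=b_2y=T,\quad s_1^2=\frac{a_1^2}y,\quad s_2^2=\frac{a_2b_2}y,\quad s_2^3=\frac{y^4}x.
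\end{equation}

\begin{proposition}\label{prop:local}
There are local schemes that serve the targets $(u,v,w)$ with $(u,v)$ open, under the following conditions and at the following costs.
\begin{enumerate}
\item[(a)] Plain version, any $M$, $a=b$: no condition, cost $O(a^{4/3}+m)$.
\item[(b)] Plain version, $M=1$, $a=b=a_1$: if $\ell(u),\ell(v)\le2\tau$, cost $\tO(s_1^2+m)$.
\item[(c)] Extended version, $a=a_2$, $b=b_2$: if $u$ has a marked $\Gamma$-neighbor, cost
\[
O\big(s_2^2+m+m_\Gamma\,y^3/(a_2s_2)\big).
\]
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorems~\ref{thm:main}--\ref{thm:many}}
It suffices to construct vectors as in Proposition~\ref{prop:exact} with $Q$ within the claimed bounds. That settles the decision problems. To find a target when there are at most $k$, halve the three parts in turn, replacing the entries of discarded vertices by $\bot$. This preserves the promise and takes $O(\log n)$ decisions.

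\textbf{Triangle sum.} Apply Proposition~\ref{prop:outer} with scheme (a) and $\theta=1$. This gives
\[
Q=\tO\big(a\kappa+n\kappa/\sqrt a+n+n^{3/2}a^{-1/3}+n^{3/2}\sqrt{M/\kappa}\big).
\]
For $M\le n^{1/6}$, take $a=n^{3/4}M^{-1/2}$ and $\kappa=n^{1/2}M^{2/3}$. Then $Q=\tO(n^{5/4}M^{1/6})$. For larger $M$, take $a=n^{2/3}$ and $\kappa=n^{5/9}M^{1/3}$. Then $Q=\tO(n^{11/9}M^{1/3})$.

\textbf{Triangle finding.} We apply Proposition~\ref{prop:outer} three times. The three values of $\E\theta$ will be unknown, but they will add up to exactly one.

Fix a triangle $(u,v,w)$. Let $X\in W^x$ be uniform, and let $A^*\subseteq U\setminus\{u\}$ and $B^*\subseteq V\setminus\{v\}$ be uniform sets of size $a_1-1$. Let $d_u$ count the vertices of $B^*$ that are adjacent to $w$ and have no common neighbor with $u$ in $X$. Define $d_v$ in the same way from $A^*$. Exactly one of the following events occurs:
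\[
\mathcal E_0:\ d_u,d_v\le\tau,\qquad \mathcal E_1:\ d_u>\tau,\qquad \mathcal E_2:\ d_u\le\tau<d_v.
\]
The event that occurs is determined by $O(a_1x)=O(T)$ entries.

For $\mathcal E_0$, use scheme (b) with $\kappa=x$. Let $\theta$ be the indicator of $\mathcal E_0$ for $X=Z$, $A^*=A\setminus\{u\}$ and $B^*=B\setminus\{v\}$. If $\theta=1$, then $\ell(u),\ell(v)\le\tau+1$, as required. Also $\E\theta=\Pr[\mathcal E_0]$.

For $\mathcal E_1$, use scheme (c) with $\kappa=y$. The label is $(Z,X,A^*,B^*,Y)$. Here $A^*,B^*$ are uniform $(a_1-1)$-subsets of $U,V$, and $Y$ is a uniform $y$-subset of $B^*$. Let $\pi_0\ge1/2$ be the probability that $u\notin A^*$ and $v\notin B^*$. Let $\pi_1(j)$ be the probability that $Y$ meets a given $j$-subset of $B^*$. For $j>\tau$ we have $\pi_1(j)\ge1-e^{-1}$.

Set $\theta=1/(\pi_0\pi_1(d_u))$ if $u\notin A^*$, $v\notin B^*$, the event $\mathcal E_1$ holds, and $Y$ contains a vertex counted by $d_u$. Otherwise set $\theta=0$. Then $\theta\le4$ and $\E\theta=\Pr[\mathcal E_1]$. If $\theta>0$, that vertex of $Y$ is a marked $\Gamma$-neighbor of $u$ in every possible record.

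For $\mathcal E_2$, use the same construction with $U$ and $V$ exchanged and with $\mathcal E_2$ as the event.

In all three cases $q_0$ and $q_\theta$ are $\tO(T)$. The second, third and fourth terms of~\eqref{eq:N} are $\tO(n^{9/4+223\delta})\le\tO(T^2)$. By~\eqref{eq:rel}, the bracket in~\eqref{eq:N} is $\tO(s_1^2)$ in the first case and $O(s_2^2)$ in the other two. So the last term is $\tO(n^3/y)=\tO(T^2)$ each time. The direct sum of the three constructions has $\dip\p\n=1$ and $Q=\tO(T)$. \qed

\section{Details of the three layers}\label{sec:details}

\subsection{Layer 3: the local schemes}
Everything loaded in this subsection is a function of $z$ and the known data. The entries between $A$ and $B$ appear only in the Query rule, whose vectors do not depend on their values. Hence all the schemes below are local.

\textbf{Proof of Proposition~\ref{prop:local}(a).} Apply Lemma~\ref{lem:walk} with $K=A$, $D_u=G_{uw}$ and $r=a^{2/3}$. The scheme for $R'$ is an Or over $v\in B$. It loads $G_{vw}$ and then takes the Or of the Query schemes for the open pairs $(u,v)$ with $u\in R'$. Its mean cost is $O(a+mr/a)$. The total is $O(r^2+a+a^2/r+m)$. \qed

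\medskip
Now let $M=1$, and write $z_i=1$ if $i$ is marked. For a known vertex set $I$, each of the bits
\begin{equation}\label{eq:tests}
z_u\wedge\bigvee_{v\in I}z_v,\qquad z_u\wedge\neg\bigvee_{v\in I}z_v
\end{equation}
has a test of cost $O(1+z_u|I|)$. To build it, load $z_u$ and continue only if $z_u=1$. Write $\ket v$ for the unit vector at position $vw$. For the first bit use $\n=\sum_{v\in I}\ket v$ and $\p=\ket v$ for a marked $v\in I$. For the second use $\p=|I|^{-1/2}\sum_{v\in I}\ket v$ and $\n=|I|^{1/2}\ket v$ for a marked $v\in I$.

\begin{lemma}\label{lem:rare}
Let $K\subseteq A$ and $K'\subseteq B$, and let $H'\subseteq K\times K'$ be a known graph with $m'$ marked edges. For $u\in K$, let $f_u\le z_u$ be a function of $z$ with a test of cost at most $\beta_u$. Put $F=\sum f_u$ and $\beta=\sum\beta_u$. Let $1\le r\le|K|/2+1$, $\rho=r/|K|$ and $\bar\beta>0$. There is a local scheme of cost
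\[
O\big((1+\rho F)\,\rho(\beta+\bar\beta)+\beta+|K'|/\rho+m'\big)
\]
that serves the targets with $(u,v)\in H'$ and $f_u=1$, provided $\beta\le\bar\beta$. The same holds with $A$ and $B$ exchanged.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:walk} with $D_u=f_u$. Load $D_R$ by Lemma~\ref{lem:sparse} with $\lambda=2\rho\bar\beta$. By Markov's inequality this loader serves the input for at least half of the sets $R\not\ni u$. One element lies in a uniform $R$ with probability at most $\rho$, and two distinct elements with probability at most $\rho^2$. The two factors in Lemma~\ref{lem:sparse} count disjoint sets of indices, so $\E L_R$ is bounded by the first term. The tests cost $\beta$ in total.

The scheme for $R'$ is an Or over $v\in K'$. It loads $z_v$ and, if $v$ is marked, queries the pairs $(u,v)\in H'$ with $u\in R'$ and $f_u=1$. Its mean cost is $O(|K'|+\rho m')$.
\end{proof}

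If $f_u=z_u$ on a known subset of $K$ and $f_u=0$ elsewhere, we may take $\beta=\bar\beta=O(|K|)$. The cost is then
\begin{equation}\label{eq:simple}
O\big((1+\rho F)r+|K|+|K||K'|/r+m'\big).
\end{equation}
In particular, take $f_u=z_u$ everywhere and $r=\lceil\min\{(|K||K'|)^{1/3},|K|/2\}\rceil$. This serves all of $H'$ at cost
\begin{equation}\label{eq:block}
O(\psi(K,K')+m'),\qquad \psi(K,K')=(|K||K'|)^{2/3}+|K|+|K'|.
\end{equation}

\textbf{Proof of Proposition~\ref{prop:local}(c).} Write $a=a_2$ and $s=s_2$. Sample $s$ independent uniform vertices of $A$ and load their marks, at cost $O(s^2)$. Let $Y_1$ be the set of vertices of $Y$ that have a sampled marked $\Gamma$-neighbor. On average, at most $m_\Gamma s/a$ vertices of $Y_1$ are marked. So Lemma~\ref{lem:sparse}, with $\lambda=\Theta(y)$, loads all marks in $Y_1$ at mean cost $O(y+m_\Gamma ys/a)$ and serves every input.

Let $f_u$ indicate that $u$ is marked and has a marked $\Gamma$-neighbor. Then $F\le m_\Gamma$. Only neighbors in $Y\setminus Y_1$ remain to be examined. By~\eqref{eq:tests}, we may therefore take $\beta$ to be $O(a)$ plus a constant times the number of $\Gamma$-edges from marked vertices of $A$ to $Y\setminus Y_1$. A vertex of $Y$ with $j$ marked neighbors contributes at most $j(1-j/a)^s\le a/s$ such edges on average. Hence $\E\beta=O(ay/s)$ on every input.

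Choose $\bar\beta=O(ay/s)$ so that $\beta\le\bar\beta$ with probability at least $1/2$. Apply Lemma~\ref{lem:rare} to $H$ with $r=y$, and then the Random choice rule. The last step has mean cost
\[
O\Big(\Big(1+\frac{m_\Gamma y}a\Big)\frac{y^2}s+\frac{ay}s+\frac{ab_2}y+m\Big).
\]
All terms not involving $m$ or $m_\Gamma$ are $O(s^2)$. Since $s\le y$, the coefficient of $m_\Gamma$ in the total is $O(y^3/(as))$. \qed

\medskip
\textbf{Proof of Proposition~\ref{prop:local}(b).} Write $a=a_1$ and $s=s_1$, and put $\sigma=y/s=n^{78\delta}$ and $\Delta=\tau\sigma^3$. Then
\[
a\tau=s^2,\qquad a/s=\tau\sigma,\qquad \tau=\sigma^{35/2}.
\]
The last identity says $1/4-77\delta=1365\delta$, and it is what fixes $\delta$.

Choose three independent random objects: a tuple $S_1$ of $s$ uniform vertices of $A\cup B$, a tuple $S_2$ of $s$ uniform vertices of $B$, and a set $S_3\subseteq B$ that contains each vertex independently with probability $1/(8\tau)$. Load the marks of $S_1$ and $S_2$, at cost $O(s^2)$.

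Delete from $H$ every vertex with a marked neighbor in $S_1$, and call the result $H_1$. An edge with $\ell(u),\ell(v)\le2\tau$ is deleted with probability at most $2/\sigma$. Let $\vol$ be the sum of the $H_1$-degrees of the marked vertices. Counting these edges from their other ends gives, for every input,
\[
\E\,\vol\le\sum_i\ell(i)\Big(1-\frac{\ell(i)}{2a}\Big)^s\le\frac{4a^2}s=4a\tau\sigma.
\]
We take the Or of four schemes, which between them handle all edges of $H_1$.

\emph{(i) Edges with an end of $H_1$-degree above $\Delta$.} On average at most $4a/\sigma^2$ such vertices are marked. Apply~\eqref{eq:simple} on each side with $r=y$. The mean cost is $O(y+y^2/\sigma^2+a+a^2/y+m)=O(s^2+m)$.

\emph{(ii) Dense blocks.} At most $a\Delta$ edges remain. While some nonempty $K\subseteq A$ and $K'\subseteq B$ span at least $\sigma^3\psi(K,K')$ remaining edges, remove these edges as a block. The values $\psi$ of the blocks sum to at most $a\Delta/\sigma^3=s^2$. By~\eqref{eq:block}, the Or over the blocks costs $O(s^2+m)$.

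Let $H_2$ be the graph that is left, and let $J$ be its $A\times B$ adjacency matrix. Before handling its edges, we show that its marked degrees can be estimated from $S_2$.

Fix $u\in A$, and let $g_1\ge g_2\ge\cdots$ be the entries in row $u$ of $JJ^{\top}$. Then $g_1\le\Delta$ and $\sum_jg_j\le\Delta^2$. No block could be formed from the neighborhood of $u$ and the first $j$ vertices in this order, so
\[
g_j\le\sigma^3\Delta^{2/3}j^{-1/3}+\sigma^3+\min\{\Delta,\sigma^3\Delta/j\}.
\]
Use this bound for $j\le\Delta^2\sigma^{-9/2}$, and use $g_j\le\Delta^2/j$ for larger $j$. This gives $\sum_jg_j^2=O(\sigma^{9/2}\Delta^2)$. Therefore $\|JJ^\top\|_F^2=O(a\sigma^{9/2}\Delta^2)$.

Define $\vartheta>0$ by $\vartheta^4=(a/s)\sigma^{9/2}\Delta^2=\tau^3\sigma^{23/2}$. Let $\Pi$ project onto the right singular vectors of $J$ whose singular values exceed $\vartheta$. Put
\[
\ell_2=Jz_B,\qquad \hat z=\frac as\sum_{v\in S_2}z_v\ket v,\qquad \hat\ell=J\Pi\hat z,
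\]
where $z_B$ is the vector of marks on $B$. The vector $\hat\ell$ is known from the loaded data, and $\E\hat z=z_B$. Splitting the error into bias and variance gives, for every $S_1$,
\begin{equation}\label{eq:err}
\E\|\hat\ell-\ell_2\|^2\le\vartheta^2a+\frac as\|J\Pi\|_F^2
\le\vartheta^2a+\frac a{s\vartheta^2}\|JJ^\top\|_F^2
=O(a\vartheta^2)=O(a\tau^2/\sigma^3).
\end{equation}
Let $\tau'=8\tau\ln n$ and $P=\{u\in A:\hat\ell(u)\le2\tau'\}$.

\emph{(iii) Edges of $H_2$ with $u\in P$.} Take the Or over $v\in B$ and load $z_v$. If $v$ is marked, take the Or over its $H_2$-neighbors $u\in P$, load $z_u$, and query $uv$ if $u$ is marked. The cost is
\[
O\Big(a+\sum_{u\in P}\ell_2(u)\Big)=O\big(a\tau'+\|\hat\ell-\ell_2\|_1\big).
\]
By~\eqref{eq:err} and Cauchy--Schwarz, its mean is $\tO(a\tau)=\tO(s^2)$.

\emph{(iv) Edges of $H_2$ with $u\notin P$.} Let $f_u$ indicate that $u\notin P$, that $u$ is marked, and that $u$ has no marked $H_2$-neighbor in $S_3$. If $u\notin P$, then either $\hat\ell(u)-\ell_2(u)>\tau'$ or $\ell_2(u)>\tau'$. In the latter case $\Pr_{S_3}[f_u=1]\le1/n$. So~\eqref{eq:err} gives $\E[F\mid S_1]=O(a/\sigma^3)$.

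Using the tests~\eqref{eq:tests}, we may take $\beta$ to be $O(a)$ plus a constant times the number of $H_2$-edges from marked vertices of $A$ to $S_3$. Hence $\E[\beta\mid S_1,S_2]=O(a+\vol/\tau)$. Further conditioning on $f_u=1$ only excludes vertices from $S_3$, so it cannot increase this mean. It follows that
\[
\E\beta=O(a\sigma),\qquad \E[F\beta]=O(a^2/\sigma^2).
\]
Choose $\bar\beta=O(a\sigma)$ so that $\beta\le\bar\beta$ with probability at least $7/8$ on every input. Lemma~\ref{lem:rare}, applied to $H_2$ with $r=y$, has mean cost
\[
O(y\sigma+y^2/\sigma^2+a\sigma+a^2/y+m)=O(s^2+m).
\]

Now consider a target with $(u,v)$ open and $\ell(u),\ell(v)\le2\tau$. It is served by one of (i)--(iv) unless its edge is deleted, or $S_3$ contains a marked $H$-neighbor of $u$, or $\beta>\bar\beta$. These events have total probability at most $2/\sigma+1/4+1/8\le1/2$. The Random choice rule completes the proof. \qed

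\subsection{Layer 2: the walk and the preparation of its vectors}
We prove Proposition~\ref{prop:outer}.

\textbf{Stored state.} In the extended version, first read the entries between $Y$ and $X$, and split $X$ into $y$ blocks of size $O(x/y)$. For $u\in A$, the row $\Gamma_u$ is computed by the following form of Boolean matrix--vector multiplication~\cite{JKM12}.

Start with $\Gamma_u=Y$. Search the current block, by Grover search with error reduction, for a neighbor $c$ of $u$ that is adjacent to some vertex of $\Gamma_u$. If one is found and verified, delete its neighbors from $\Gamma_u$. Otherwise move to the next block. There are at most $2y$ searches, so $\tO(\sqrt{xy})$ queries suffice in the worst case. A vertex with no common neighbor with $u$ in $X$ is never deleted. All other vertices are deleted, except with probability at most $1/(x+1)$.

Run this procedure coherently, in a register reserved for $u$, and keep all its workspace. Together with the entries that are read directly, this gives a unit vector $\Psi(\omega,A,B)$. It does not depend on the order in which vertices are added. Creating it takes at most $q_0$ queries, and adding a vertex to $A$ or $B$ takes $q_U$ or $q_V$ queries. Write $\Psi=\bigoplus_o\Psi_o$, where $o$ ranges over the records.

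\textbf{The vectors.} Let $|A_0|=a-1$ and $|B_0|=b-1$. There are four steps, with the following labels.
\begin{enumerate}
\item $(\omega,A_0,B_0)$: create $\Psi(\omega,A_0,B_0)$.
\item $(\omega,A_0,B_0,u)$: add $u\notin A_0$.
\item $(\omega,A,B_0,v)$: add $v\notin B_0$.
\item $(\omega,A,B)$: finish.
\end{enumerate}
For steps 1--3 use the vectors of Lemma~\ref{lem:history}.

For step 4, fix a record $o$. Form the Or of the local schemes of all $w\in W$ and of the $ab$ unit vectors at the positions $A\times B$. The latter serve a target $(u,v,w)$ whose pair is not open. Indeed, some $(u,v,c)$ with $c\in Z$ is then a target too, and the Query rule applies to it. Let $\p^o,\n^o$ be the resulting vectors, and use $\bigoplus_o\Psi_o\otimes\p^o$ and $\bigoplus_o\Psi_o\otimes\n^o$. When $\theta>0$ the target is served for every possible $o$. So the value of $\dip\cdot\cdot$ in this step is
\[
\sum_o\ip{\Psi_o(G)}{\Psi_o(G')}=\ip{\Psi(G)}{\Psi(G')}.
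\]

Let $\mu$ be the distribution of $\omega$, and put $\nu=\binom n{a-1}\binom n{b-1}$ and $\nu'=\binom{n-1}{a-1}\binom{n-1}{b-1}\ge\nu/4$. Let $\n$ be the direct sum of the negative vectors of all labels, each multiplied by $\sqrt{\mu(\omega)/\nu}$.

For a fixed target, each triple $(\omega,A\ni u,B\ni v)$ determines one label in every step, and different triples give different labels. Let $\p$ be the direct sum of the positive vectors of these labels, multiplied by $\theta\sqrt{\mu(\omega)\nu}/\nu'$. The four contributions of a triple with $\theta>0$ telescope to one. Hence $\dip\p\n=\E\theta$.

\textbf{Preparing $\p$.} Given $t$, each summand is obtained from a history vector or from $\Psi$ by a contraction that depends on the record, on $z$, and on the entries defining $\theta$. It is thus $(O(q_0+q_\theta),\tO(\mu(\omega)\nu/\nu'^2))$-preparable. These normalizations sum to $\tO(\nu/\nu')=\tO(1)$.

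\textbf{Preparing $\n$.} For each $\omega$, the four steps have at most $\nu$, $n\nu$, $n^2\nu/a$ and $n^2\nu/(ab)$ labels. By Lemma~\ref{lem:history}, steps 1--3 are preparable and account for the first three terms of~\eqref{eq:N}. The unit vectors of step 4 account for the fourth.

It remains to prepare the part that comes from the local schemes. Let $\lambda=(\omega,A,B,w)$ have distribution $\mu'$, with $A,B,w$ uniform. Up to a known factor of at most $\sqrt{n^3/(ab)}$, this part is
\begin{equation}\label{eq:goal}
\bigoplus_{\lambda,o}\sqrt{\mu'(\lambda)}\,\Psi_o\otimes\n^{\lambda,o}(z).
\end{equation}
For a nonnegative function $g$ of $\lambda,o,z$, write $[g]=\bigoplus_{\lambda,o}\sqrt{\mu'(\lambda)g}\,\Psi_o$. Clearly $[1]$ is $(q_0,1)$-preparable.

\emph{The vector $[m]$.} The distribution $\mu'$ is invariant under cyclic shifts of the tuple $(Z,w)\in W^{\kappa+1}$. On an orbit, $m$ is determined by the $(a+b)(\kappa+1)$ entries between $A\cup B$ and this tuple. A pair $(u,v)$ is open only if the value $G_{uw}+G_{vw}$ occurs at no other place in the tuple. It is therefore open for at most $M$ of the $\kappa+1$ shifts. So the mean of $m$ on every orbit is at most $abM/(\kappa+1)$. Apply Lemma~\ref{lem:orbit} to the scalars $\sqrt m$, and then create $\Psi$. This shows that $[m]$ is $(O(q_0),abM/\kappa)$-preparable.

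\emph{The edges of $\Gamma$.} Write $m_\Gamma=m_1+\dots+m_a$, where $m_j$ counts the marked $\Gamma$-edges at the $j$th vertex $u$ of $A$. Let $\phi_\lambda$ be the state of the register in which $\Gamma_u$ is computed, with the component of each outcome multiplied by $\sqrt{m_j}$. This time use the cyclic shifts of $(X,w)$. On an orbit, $\phi_\lambda$ is determined by the $(y+1)(x+1)$ entries between $\{u\}\cup Y$ and this tuple.

If $\Gamma_u$ is computed correctly, each vertex of $Y$ contributes to $m_j$ for at most one shift. Errors add at most $y/(x+1)$ to each $\|\phi_\lambda\|^2$. So the mean of $\|\phi_\lambda\|^2$ on every orbit is at most $2y/(x+1)$. Apply Lemma~\ref{lem:orbit}, and then fill the other registers of $\Psi$ in the usual way. This shows that $[m_j]$ is $(O(q_0),2y/x)$-preparable. Note that only one vertex of $A$ has all its entries with $X$ read.

Finally, consider the direct sum of $\sqrt{c_0}\,[1]$, $\sqrt{c_1}\,[m]$ and the vectors $\sqrt{c_2}\,[m_j]$. It is preparable with $O(q_0)$ queries and normalization $c_0+c_1abM/\kappa+2c_2ay/x$. In the block $(\lambda,o)$ it equals $\sqrt{\mu'(\lambda)}\,\Psi_o$ tensored with a vector that is determined by $\lambda,o,z$ and has squared norm $c_0+c_1m+c_2m_\Gamma$. This is at least $\|\n^{\lambda,o}(z)\|^2$. Hence a contraction depending on $\lambda,o,z$ turns it into~\eqref{eq:goal}, with $O(q_0)$ further queries. \qed

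\subsection{Layer 1: cancelling the error}
We prove Proposition~\ref{prop:exact}. Call an input positive if it has a target, and negative otherwise. Put $D=\sqrt{C_+C_-}$.

\textbf{A circuit with a catalyst.} This step follows~\cite{BY,BJY}. Let $\ket*$ be orthogonal to all input symbols, and put
\[
\tilde\p=\Big(\frac{C_-}{C_+}\Big)^{1/4}\bigoplus_i\p_i\otimes(\ket*+\ket{G_i}),\qquad
\tilde\n=\Big(\frac{C_+}{C_-}\Big)^{1/4}\bigoplus_i\n_i\otimes(\ket*-\ket{G'_i}).
\]
Both vectors lie in one space $\mathcal H$ and are $(q+2,2D)$-preparable. Moreover $\ip{\tilde\p}{\tilde\n}=\dip\p\n=1$.

Let $R_G$ reflect the last factor of the $i$th component about $\ket*+\ket{G_i}$. This takes two queries. It fixes $\tilde\p(G,t)$ when $G$ is positive, and negates $\tilde\n(G)$ when $G$ is negative.

Add a unit vector $\xi\perp\mathcal H$, and let $\Lambda$ project onto the span of all the vectors $\xi+\tilde\p$. Every $\xi-\tilde\n$ is orthogonal to this span. So $V_G=(2\Lambda-I)(1\oplus R_G)$ satisfies
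\[
V_G(\xi+\tilde\p)=\xi+\tilde\p\quad(G\text{ positive}),\qquad V_G(\xi+\tilde\n)=-\xi+\tilde\n\quad(G\text{ negative}).
\]
Take $K=\lceil32D\rceil$ orthonormal copies $\xi_j$ of $\xi$, and put $e=K^{-1/2}\sum_j\xi_j$. Apply $V_G$ to $\mathbb C\xi_j\oplus\mathcal H$ for $j=1,\dots,K$, and then negate $\mathcal H$. The resulting $2K$-query circuit $\mathcal U$ satisfies, on positive and negative inputs respectively,
\begin{equation}\label{eq:U}
\mathcal U\Big(e+\frac{\tilde\p}{\sqrt K}\Big)=e-\frac{\tilde\p}{\sqrt K},\qquad
\mathcal U\Big(e+\frac{\tilde\n}{\sqrt K}\Big)=-\Big(e+\frac{\tilde\n}{\sqrt K}\Big).
\end{equation}

\textbf{An error that can be computed.} Let $\phi\in\mathcal H\oplus\mathcal G$ be the output of the circuit that prepares $\tilde\n$. It is a unit vector on every input, including the positive ones. Let $\mathcal U$ act as $-I$ on $\mathcal G$. Put
\[
\epsilon=\sqrt{2D/K}\le\frac14,\qquad \chi=\frac{e+\epsilon\phi}{\sqrt{1+\epsilon^2}},\qquad h(G)=\frac{1-\ip\chi{\mathcal U\chi}}2.
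\]
Then $h$ is an amplitude of cost $O(Q)$. On a negative input,~\eqref{eq:U} gives $\mathcal U\chi=-\chi$, so $h=1$.

On a positive input with target $t$,~\eqref{eq:U} gives $1-\ip e{\mathcal Ue}=\epsilon\ip e{\mathcal U\hat\p}$, where $\hat\p=\tilde\p(G,t)/\sqrt{2D}$. Expanding $\chi$ now yields
\begin{equation}\label{eq:h}
2h=\frac{\epsilon\ip e{\mathcal U\hat\p}-\epsilon\ip e{\mathcal U\phi}-\epsilon\ip\phi{\mathcal Ue}+\epsilon^2-\epsilon^2\ip\phi{\mathcal U\phi}}{1+\epsilon^2}.
\end{equation}
The coefficients on the right have absolute sum at most $3\epsilon+2\epsilon^2<1$. So for every triple $t$ there is an amplitude $h_t$ of cost $O(Q)$ that equals $2h$ whenever $t$ is a target. The gain of a factor two is what lets us pay for guessing $t$.

\textbf{Cancellation.} For a set $I$ of triples, let $1_I(G)$ indicate that all of them are targets. This is an amplitude of cost $O(|I|)$.

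If the number of targets is $0$ or $k$, take $j=\lceil\log_2n^3\rceil$ and put
\[
g=h^j-\frac{2^{-j}}k\sum_t1_{\{t\}}\,h_t^{\,j}.
\]
If the number is at most $k$, take $j=k\lceil\log_2(n^3+1)\rceil$, fix an element $t(I)$ of each nonempty $I$, and put
\[
g=h^j-2^{-j}\sum_{1\le|I|\le k}(-1)^{|I|-1}\,1_I\,h_{t(I)}^{\,j}.
\]
On negative inputs the sums vanish, so $g=1$. On promised positive inputs the subtracted term equals $h^j$, so $g=0$. In the second case this uses $\sum_{i\ge1}(-1)^{i-1}\binom{k'}i=1$, where $1\le k'\le k$ is the number of targets.

By the choice of $j$, the coefficients in either formula have absolute sum at most two. Hence $g/2$ is an amplitude of cost $O(jQ)$. Its circuit returns to $\ket0$ with probability exactly $1/4$ on negative inputs and exactly $0$ on promised positive inputs. One round of amplitude amplification~\cite{BHMT} turns these probabilities into $1$ and $0$. \qed

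\section{Discussion}\label{sec:disc}
Under the promise of at most one triangle, certainty can be achieved with an exponent below $5/4$. The method never determines a success probability. It needs only adversary vectors that can be prepared exactly. Our bounds concern queries, and we make no claim about gate complexity. We close with three questions.
\begin{enumerate}
\item Can every bounded-error triangle algorithm be made deterministic, under the same promise, at polylogarithmic cost? Proposition~\ref{prop:exact} does not show this, because an optimal adversary solution is not known to be preparable.
\item When there are exactly $k$ targets, can one be found, and not only detected, without a loss that grows with $k$? When there are at most $k$, what is the correct dependence on $k$?
\item What is the smallest modulus $M$ for which triangle sum needs $n^{9/7-o(1)}$ queries? Theorem~\ref{thm:sum} shows that, under the promise, it is at least $n^{4/21-o(1)}$.
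\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{AKS} M. Agrawal, N. Kayal, N. Saxena. PRIMES is in P. \emph{Ann. of Math.} 160, 2004.
\bibitem{BBCMW} R. Beals, H. Buhrman, R. Cleve, M. Mosca, R. de Wolf. Quantum lower bounds by polynomials. \emph{J. ACM} 48, 2001.
\bibitem{Bel} A. Belovs. Span programs for functions with constant-sized 1-certificates. STOC 2012.
\bibitem{BJY} A. Belovs, S. Jeffery, D. Yolcu. Taming quantum time complexity. \emph{Quantum} 8, 2024.
\bibitem{BR} A. Belovs, A. Rosmanis. On the power of non-adaptive learning graphs. \emph{Comput. Complexity} 23, 2014.
\bibitem{BY} A. Belovs, D. Yolcu. One-way ticket to Las Vegas and the quantum adversary. arXiv:2301.02003.
\bibitem{BHMT} G. Brassard, P. H{\o}yer, M. Mosca, A. Tapp. Quantum amplitude amplification and estimation. \emph{Contemp. Math.} 305, 2002.
\bibitem{CLM} T. Carette, M. Lauri\`ere, F. Magniez. Extended learning graphs for triangle finding. STACS 2017.
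\bibitem{CW} A. Childs, N. Wiebe. Hamiltonian simulation using linear combinations of unitary operations. \emph{Quantum Inf. Comput.} 12, 2012.
\bibitem{CKMPS} G. Chiruvella, C. Kayal, R. Mittal, M. Paraashar, N. Saurabh. Exact quantum algorithms for composed Boolean functions. arXiv:2611.16412.
\bibitem{GC} A. Cornelissen, A. S. Gilani, S. Kintali, F. Le Gall, S. Patro, X. Zhou. Breaking the quantum barriers for graph collision. arXiv:2611.05356.
\bibitem{CGLPZ} A. Cornelissen, A. S. Gilani, F. Le Gall, S. Patro, X. Zhou. Improved quantum triangle finding via graph collision. arXiv:2612.35061.
\bibitem{CGZ} A. Cornelissen, A. S. Gilani, X. Zhou. A quantum lower bound for triangle finding. arXiv:2611.06751.
\bibitem{Goy} N. Goyal. Quantum query complexity of weighted triangle problems. arXiv:2612.25266.
\bibitem{JKM12} S. Jeffery, R. Kothari, F. Magniez. Improving quantum query complexity of Boolean matrix multiplication using graph collision. ICALP 2012.
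\bibitem{JKM13} S. Jeffery, R. Kothari, F. Magniez. Nested quantum walks with quantum data structures. SODA 2013.
\bibitem{LG} F. Le Gall. Improved quantum algorithm for triangle finding via combinatorial arguments. FOCS 2014.
\bibitem{LMS} T. Lee, F. Magniez, M. Santha. Improved quantum query algorithms for triangle finding and associativity testing. SODA 2013.
\bibitem{LL} G. Li, L. Li. Derandomization of quantum algorithm for triangle finding. arXiv:2309.13268.
\bibitem{LLed} G. Li, L. Li. Optimal exact quantum algorithm for the promised element distinctness problem. arXiv:2211.05443.
\bibitem{MSS} F. Magniez, M. Santha, M. Szegedy. Quantum algorithms for the triangle problem. \emph{SIAM J. Comput.} 37, 2007.
\bibitem{Rei} O. Reingold. Undirected connectivity in log-space. \emph{J. ACM} 55, 2008.
\end{thebibliography}

\end{document}
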